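\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\title{Homogeneity of lattices of closed $p$-adic sets and
classification of definable sets up to homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\df}{\bf}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\lasc}{\mathcal L_{\rm ASC}}
\newcommand{\ltop}{\mathcal L_{\rm top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\pc}{C}
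\DeclareMathOperator{\AT}{At}
\DeclareMathOperator{\Cp}{Cp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{Cone}

\begin{document}

\maketitle

\begin{abstract}
  Let $X$ be a semi-algebraic or subanalytic $p$-adic set, or more
  generally a set definable in a $P$-minimal field with definable
  Skolem functions. We expand the lattice $L(X)$ of its closed
  definable subsets by two symbols, for compactness and for the
  failure of local compactness, and prove that every isomorphism
  between finite substructures of $L(X)$ and $L(Y)$ is induced by a
  definable homeomorphism from $X$ to $Y$. This classifies all
  definable sets up to definable homeomorphism by an explicit finite
  invariant, which solves a problem of Darni\`ere. In particular a
  closed and bounded set of pure dimension $d\geq1$ is definably
  homeomorphic to the unit ball of $K^d$. We deduce a $p$-adic Hardt
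  triviality theorem, and extend Darni\`ere's quantifier elimination
  and decidability theorem for $L(X)$ to these fields and to the
  richer language. Among $P$-minimal fields, his quantifier
  elimination holds if and only if Skolem functions exist.
\end{abstract}

\section{Introduction}

We study the lattice $L(X)$ of those definable subsets of a $p$-adic
set $X$ which are closed in $X$, and how much of the topology of $X$
can be recovered from it. Darni\`ere proved in \cite{Da1} that, for a
semi-algebraic set $X$ over a $p$-adically closed field $K$, this
lattice is decidable and eliminates quantifiers in a language $\lasc$
which is definable from the order. Its complete theory is thus
determined by a finite object, its prime substructure. Two questions
are raised in that paper.

The first one comes from model theory: does the result extend to
$P$-minimal fields? The proof in \cite{Da1} rests on the triangulation
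theorem of \cite{Da2}, which is established there for semi-algebraic
sets only. The second one comes from geometry: does the prime
substructure lead to a classification up to semi-algebraic
homeomorphism? Finding such a classification is Problem~2 in
\cite{Da2}. Up to definable {\em bijection}, infinite sets are
classified by their dimension (Cluckers \cite{Cl}, extended in
\cite{DH}). For homeomorphisms, the closest result that we know is
\cite[Theorem~10.5]{Da1}. It requires $K$ to be countable, and the
homeomorphisms that it produces are in general not definable.

\medskip

We answer both questions. Following \cite{DH}, call {\df $p$-optimal}
a $P$-minimal field with definable Skolem functions. Every
$p$-adically closed field is $p$-optimal, and so is every finite
extension of $\QQ_p$ with its subanalytic structure \cite{DD,DHM}. Let
$R$ be the valuation ring, and say that a definable set is
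{\df compact} if it is closed and bounded.

\begin{example}\label{ex:two}
  The lattices $L(R)$ and $L(K)$ are elementarily equivalent, but only
  $R$ is compact. The lattices of $K^2$ and of
  $\{(x,y)\in R^2: 0<|y|\leq|x|\}\cup\{0\}$ are elementarily
  equivalent, and neither set is compact, but the second one is not
  locally compact at $0$.
\end{example}

These turn out to be the only two phenomena missed by $\lasc$. For
$A\in L(X)$ let $\Cp(A)$ mean that $A$ is compact, let $\nu(A)\in
L(X)$ be the set of points at which $A$ is not locally compact, and
put $\ltop=\lasc\cup\{\Cp,\nu\}$. Our main result is the following
(Theorem~\ref{th:homog}).

\begin{theoremA}\label{thA}
  Let $X$, $Y$ be definable sets over a $p$-optimal field. Every
  $\ltop$-isomorphism from a finite substructure of $L(X)$ to a
  substructure of $L(Y)$ is induced by a definable homeomorphism from
  $X$ onto $Y$.
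\end{theoremA}

Its geometric core is an extension theorem for homeomorphisms, proved
in Sections~\ref{se:local} and~\ref{se:ext} without triangulation. It
is a definable analogue, in every dimension, of Brouwer's
characterisation of the Cantor set \cite{Br} and of the extension
theorem of Knaster and Reichbach \cite{KR}. In
Section~\ref{se:diagrams} we list the finite substructures of the
lattices $L(X)$, by means of labelled posets called diagrams. The
classification follows (Corollary~\ref{co:class} and
Proposition~\ref{pr:Ud}).

\begin{theoremA}\label{thB}
  Two definable sets $X$, $Y$ over a $p$-optimal field $K$ are
  definably homeomorphic if and only if the prime
  $\ltop$-substructures of $L(X)$ and $L(Y)$, which are finite, are
  isomorphic. In particular a locally closed set of pure dimension
  $d\geq1$ is definably homeomorphic to $R^d$ if it is compact, and to
  $K^d$ otherwise.
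\end{theoremA}

For compact sets the two new symbols are trivial, so the invariant of
\cite{Da1} is complete, as was hoped there. Theorem~\ref{thA} also
strengthens the main theorem of \cite{Da1}
(Theorems~\ref{th:QE} and~\ref{th:super}).

\begin{theoremA}\label{thC}
  For every definable set $X$ over a $p$-optimal field, the complete
  $\ltop$-theory of $L(X)$ is decidable and eliminates quantifiers.
  The same is true of its $\lasc$-theory.
\end{theoremA}

In Section~\ref{se:appli} we derive a $p$-adic version of Hardt's
triviality theorem \cite{Ha}, which was left open in the introduction
of \cite{Da2}, and the triangulability of subanalytic sets. The
appendix shows that Skolem functions are exactly what is needed.

\begin{theoremA}\label{thD}
  For a $P$-minimal field $K$ the following are equivalent.
  \begin{enumerate}
    \item $K$ has definable Skolem functions.
    \item Every definable set is definably homeomorphic to a
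      semi-algebraic set.
    \item Every $L(X)$ is a super ASC-lattice in the sense of
      \cite{Da1}.
    \item Every $L(K^m)$ eliminates quantifiers in $\lasc$.
    \item For every $m$, the lattice $L(K^m)$ is elementarily
      equivalent to the lattice of closed semi-algebraic subsets of
      $\QQ_p^m$.
  \end{enumerate}
\end{theoremA}

There are $P$-minimal fields without Skolem functions \cite{CN}, so
the theorem of \cite{Da1} does not extend to all $P$-minimal fields.
We do not settle whether decidability alone can fail for them.

\section{Notation and definitions}

Throughout, $K$ is a {\df $P$-minimal} field: an expansion of a
$p$-adically closed field such that, in every elementarily equivalent
structure, the definable subsets of the line are semi-algebraic.
Skolem functions are assumed only in Fact~\ref{fa:bij},
Lemma~\ref{le:family} and Sections~\ref{se:local}, \ref{se:ext},
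\ref{se:homog} and~\ref{se:appli}. Elementary extensions of
$p$-optimal fields are $p$-optimal. {\em All sets, maps and
homeomorphisms are definable with parameters.}

We write $v$ for the valuation, $|\cdot|$ for its multiplicative form,
$\pi$ for a uniformizer, $q$ for the cardinality of the residue field,
and $R^*=R\setminus\{0\}$. For $\eps\in|K^\times|$,
$\beta(x,\eps)$ is the ball $\{y:\|y-x\|\leq\eps\}$ for the maximum
norm. We let $\partial X=\ov X\setminus X$. The notation $X\simeq Y$
means that $X$ and $Y$ are homeomorphic, $X\sqcup Y$ is their
topological sum, and $nX$ is the sum of $n$ copies of $X$. Since
$K=R\sqcup(K\setminus R)$ and $x\mapsto1/x$ is bounded on the second
piece, every set is homeomorphic to a bounded one.

\subsection*{Dimension and compactness}

A non-empty set has {\df pure dimension} $d$ if all its non-empty
relatively open subsets have dimension $d$. A subset of $T$ is
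{\df large} in $T$, or contains {\df almost all} points of $T$, if its
complement has dimension $<\dim T$.

\begin{fact}[\cite{HM,CDL}]\label{fa:dim}
  \begin{enumerate}
    \item Maps do not increase dimension, $\dim(X\cup Y)=\max(\dim
      X,\dim Y)$, and $\dim\partial X<\dim X$ for $X\neq\emptyset$.
      The sets of dimension $0$ are the non-empty finite ones.
    \item In a family $S\subseteq T\times K^n$ the dimension of $S_t$
      is a definable function of $t$, and the finite fibres have
      bounded cardinality. If all fibres have dimension $k$ then
      $\dim S=\dim T+k$. If they are all finite and non-empty, then
      $S\to T$ has a section.
    \item Every map is continuous on a large relatively open subset of
      its domain.
    \item Every set is a finite disjoint union of {\df t-cells}, that
      is, of sets which some coordinate projection maps
      homeomorphically onto an open subset of some $K^r$.
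  \end{enumerate}
\end{fact}

By the first item, a subset of $T$ differs from its interior in $T$ by
a set of dimension $<\dim T$.

\begin{fact}[{\cite[Theorem~A]{CD}}]\label{fa:compact}
  A definable nested family of non-empty compact subsets of $K$,
  indexed by $|K^\times|$, has non-empty intersection.
\end{fact}

Let $X\subseteq K^{m+1}$ be compact and let $x$ be adherent to its
projection on $K^m$. Applying this fact to the closures of the sets
$\{y:\exists x'\in\beta(x,\eps),\ (x',y)\in X\}$ shows that $x$
belongs to the projection. So projections of compact sets are compact,
and by induction Fact~\ref{fa:compact} holds in every $K^m$. The usual
consequences follow. Continuous images of compact sets are compact. A
continuous injection of a compact set is a homeomorphism onto its
image. A locally constant function from a non-empty compact set to
$|K^\times|$ has a minimum.\footnote{Recall that a non-empty definable
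subset of $|K^\times|$ which is bounded above, or below, has a maximum,
or a minimum, respectively.} Moreover:
\begin{itemize}
  \item[(P)] If $X$, $Y$ are compact, $a\in X$ and $b\in Y$, then every
    homeomorphism $X\setminus\{a\}\to Y\setminus\{b\}$ extends to a
    homeomorphism $X\to Y$ which sends $a$ to $b$.
\end{itemize}
The distance $\dist(x,S)$ is well defined, with
$\dist(x,\emptyset)=+\infty$. It is continuous in $x$, and locally
constant outside $\ov S$.

A set $X$ is {\df locally compact} at $x$ if $x$ has a compact
neighbourhood in $X$. The set of points where this fails is
\[
  \nu(X)=X\cap\ov{\partial X}\subseteq\partial\partial X .
\]
So locally compact means locally closed, $\dim\nu(X)\leq\dim X-2$, and
$\nu(A\cup B)=\nu(A)\cup\nu(B)$ whenever $A$, $B$ are closed in $X$.

\begin{fact}\label{fa:bij}
  Over a $p$-optimal field, there is a bijection between any two
  infinite sets of the same dimension.
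\end{fact}

This is due to Cluckers \cite{Cl} for semi-algebraic sets. It is
proved in \cite{DH} under the Extreme Value Property, which always
holds by \cite[Theorem~B]{CD}.

\subsection*{Lattices of closed sets}

The language $\lasc$ consists of $\emptyset$, the top element, $\cup$,
$\cap$, and the following symbols. We let $A-B=\ov{A\setminus B}\cap
X$. The pure component $\pc^k(A)$ is the closure in $A$ of the set of
points where $A$ has local dimension $k$. For $k\geq1$, $\AT_k(A)$
means that $A$ has exactly $k$ points. Homeomorphisms induce
$\ltop$-isomorphisms. For semi-algebraic $X$, the closed semi-algebraic
subsets of $X$ form an $\ltop$-substructure of $L(X)$. The {\df prime}
substructure is the one generated by the empty tuple.

The lattice $L(X)$ is a {\df super ASC-lattice} if its elements satisfy
the next two axioms (the Atomicity axiom of \cite{Da1} is automatic).
\begin{description}
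  \item[Catenarity.] If $A$ has pure dimension $k$, if $C\subseteq A$
    is empty or of pure dimension $r$, and if $r\leq l\leq k$, then
    some $B$ of pure dimension $l$ satisfies $C\subseteq B\subseteq A$.
  \item[Splitting.] If $A\neq\emptyset$ has no isolated point and $B_1$,
    $B_2$ are nowhere dense subsets of $A$, there are non-empty
    $A_i\supseteq B_i$ with $A_1=A-A_2$, $A_2=A-A_1$ and $A_1\cap
    A_2=B_1\cap B_2$.
\end{description}

\begin{fact}[\cite{Da1}]\label{fa:Da}
  \begin{enumerate}
    \item (Theorem~4.1 and Proposition~11.6.) There is a computable
      function $\mu$ such that, if $\dim X\leq d$, every
      $\lasc$-substructure of $L(X)$ generated by $n$ elements is
      finite, with at most $\mu(n,d)$ join-irreducible elements.
    \item (Theorem~9.4.) The theory of super ASC-lattices of dimension
      $\leq d$ eliminates quantifiers in $\lasc$.
    \item (Theorem~10.2.) The closed semi-algebraic subsets of a
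      semi-algebraic set form a super ASC-lattice.
  \end{enumerate}
\end{fact}

\section{Basic properties}

\begin{lemma}\label{le:sep}
  If $F\subseteq U\subseteq T$ with $F$ closed and $U$ open in $T$, then
  $F\subseteq W\subseteq U$ for some $W$ clopen in $T$.
\end{lemma}

\begin{proof}
  Take $W=\{x\in T:\dist(x,F)<\dist(x,T\setminus U)\}$. Near any point
  of $T$, either both distances are constant, or one is a non-zero
  constant and the other tends to $0$.
\end{proof}

\begin{lemma}\label{le:thin}
  For every compact $C\subseteq\ov S$ there is $E\subseteq S$ such that
  $C\subseteq\ov E\subseteq S\cup C$.
\end{lemma}

\begin{proof}
  Let $\Delta=\ov{\partial S}$ and $S_0=\ov S\setminus\Delta\subseteq
  S$. If a ball $\beta$ meets $S$ then
  $\dim(\Delta\cap\beta)<\dim(S\cap\beta)$, so $S_0$ is dense in $\ov
  S$. Let $C_0=C\cap\Delta$. If it is empty take $E=C$. Otherwise let
  \[
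    \delta(\eps)=\min_{c\in C_0}\
    \max\big\{\dist(z,\Delta): z\in S_0\cap\beta(c,\eps)\big\}.
  \]
  The maximum is non-zero, at most $\eps$, and locally constant in $c$.
  So $\delta$ is a well-defined non-decreasing function with values in
  $|K^\times|$. Let
  \[
    E_0=\big\{z\in S_0:\dist(z,\Delta)\geq\delta(\dist(z,C_0))\big\}.
  \]
  For $c\in C_0$, a point of $\beta(c,\eps)$ which achieves the above
  maximum belongs to $E_0$. Hence $C_0\subseteq\ov{E_0}$. As $z$ tends
  to a point of $\Delta\setminus C_0$, $\dist(z,C_0)$ becomes constant
  while $\dist(z,\Delta)$ tends to $0$. Hence $\ov{E_0}\subseteq S_0\cup
  C_0$, and $E=E_0\cup(C\setminus\Delta)$ is as required.
\end{proof}

The next lemma has well-known $o$-minimal counterparts
\cite[Chapter~6]{vdD}. We prove it without Skolem functions, for use
in the appendix.

\begin{lemma}\label{le:fibre}
  Let $S\subseteq T\times K^n$ and $r=\dim T\geq0$. For almost all
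  $t\in T$:
  \begin{enumerate}
    \item $(\ov S)_t=\ov{S_t}$;
    \item if $S$ has pure dimension $d$, then $S_t$ is empty or has
      pure dimension $d-r$;
    \item if $f:S\to K^l$ is a given map, all of whose restrictions
      $f_t$ to the fibres are continuous, then $f$ is continuous at
      every point of $\{t\}\times S_t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\Phi$ be a definable condition on $t$ and finitely many balls.
  Assume that the set of $t$ for which some balls satisfy $\Phi$ has
  dimension $r$. We claim that there are {\em fixed} balls which
  satisfy $\Phi$ for all $t$ in some non-empty open subset $V$ of $T$.
  Indeed, code a ball by a centre and an element whose norm is the
  radius. Then each tuple of balls has a non-empty open set of codes in
  some $K^e$. So the pairs $(t,\text{code})$ satisfying $\Phi$ form a
  set of dimension $r+e$. One of its fibres over $K^e$ has dimension
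  $r$, and we take for $V$ the interior of that fibre in $T$.

  (1) Let $\Phi$ say that $\beta$ meets $(\ov S)_t$ but not $S_t$. Then
  $V\times\beta$ would be an open subset of $T\times K^n$ which meets
  $\ov S$ but not $S$, a contradiction.

  (2) By Fact~\ref{fa:dim}.2, $\dim S_t\leq d-r$ for almost all $t$.
  Let $\Phi$ say that $S_t\cap\beta$ is non-empty of dimension $<d-r$.
  Then $S\cap(V\times\beta)$ would be a non-empty open subset of $S$ of
  dimension $<d$.

  (3) Let $\Phi$ say that $t$ belongs to the set
  $\{t'\in T:f_{t'}(S_{t'}\cap\beta)\subseteq\beta'\}$ but not to its
  interior. If $f$ is discontinuous at some $(t,y)$, then suitable
  balls $\beta\ni y$ and $\beta'\ni f(t,y)$ satisfy $\Phi$. But $\Phi$
  cannot hold on a non-empty open set $V$.
\end{proof}

\begin{lemma}\label{le:family}
  Let $K$ be $p$-optimal. Let $(S_{t,c})$ and $(S'_t)$ be definable
  families of sets, with $t\in T\neq\emptyset$ and $c\in K^\times$,
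  each endowed with $k$ uniformly definable subsets. Assume that in
  every elementary extension, for every $t$, there are $c$ and a
  homeomorphism $S_{t,c}\to S'_t$ which respects these subsets. Then
  there are a large open $T_0\subseteq T$, a continuous map $c:T_0\to
  K^\times$, and such homeomorphisms $h_t:S_{t,c(t)}\to S'_t$ for $t\in
  T_0$, for which $(t,x)\mapsto(t,h_t(x))$ is a homeomorphism.
\end{lemma}

\begin{proof}
  By the compactness theorem of model theory, finitely many formulas
  with varying parameters suffice to define the homeomorphisms. Skolem
  functions choose $c$ and these parameters in terms of $t$. Now apply
  Fact~\ref{fa:dim}.3 to $c$, and Lemma~\ref{le:fibre}.3 to the
  families $(h_t)$ and $(h_t^{-1})$.
\end{proof}

We will also use this lemma for families which do not depend on $c$.

For $x\in K^m$ let $\lambda(x)$ be the first coordinate of $x$ of
maximal norm. The index of this coordinate is locally constant outside
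$0$, so $\lambda$ is continuous, and $|\lambda(x)|=\|x\|$. The shifts
and power maps in the next proof come from \cite{CH,Cl}, where they
serve to build bijections.

\begin{lemma}\label{le:one}
  \begin{enumerate}
    \item $R^*\simeq 2R^*\simeq R^*\sqcup R$, and $R\simeq2R$.
    \item Let $T\subseteq K^\times$ with $0\in\ov T$. For every small
      enough $\eps$, the set $T(\eps)=T\cap\beta(0,\eps)$ is open, and
      there is a homeomorphism $T(\eps)\cup\{0\}\to R$ which fixes $0$.
    \item For $d\geq1$, $R^d\setminus\{0\}\simeq R^*\times
      R^{d-1}\simeq(R^d\setminus\{0\})\sqcup R^d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $n,l\geq1$ let $Q_{n,l}$ be the usual open semi-algebraic subgroup
  of finite index of $K^\times$, which equals $\bigcup_{k\in\ZZ}
  \pi^{kn}(1+\pi^lR)$ when the value group is $\ZZ$. Put
  $H_l=Q_{1,l}\cap R$. By Hensel's lemma, if $l>v(n)$ then $x\mapsto
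  x^n$ is a bijection from $Q_{1,l}$ onto $Q_{n,l+v(n)}$ (see
  \cite{Cl} or \cite[\S2]{Da2}). It is continuous on the compact set
  $H_l\cup\{0\}$, so
  \begin{equation}\label{eq:power}
    H_l\simeq Q_{n,l+v(n)}\cap R\qquad(l>v(n)).
  \end{equation}

  (1) Decomposing into cosets gives $R^*\simeq(q-1)H_1$, $H_l\simeq
  qH_{l+1}$ and $H_l\simeq n(Q_{n,l}\cap R)$. For $n=q+1$, which is a
  unit, the last relation and (\ref{eq:power}) give
  $H_l\simeq(q+1)H_l$. Therefore
  \[
    2H_l\simeq(q-1)H_{l+1}\sqcup(q+1)H_{l+1}\simeq qH_{l+1}\simeq H_l .
  \]
  It follows that every $H_l$ is homeomorphic to $R^*$, and that
  $2R^*\simeq R^*$. Next, $H_1=\pi H_1\sqcup(1+\pi R)$ gives $R^*\simeq
  R^*\sqcup R$. By (P) this implies $R\simeq2R$.

  (2) The set $T$ is semi-algebraic. By Macintyre's quantifier
  elimination it coincides near $0$ with a finite union of cosets of
  some $Q_{n,l}$, and we may take $l>2v(n)$. The intersection of such a
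  coset with $\beta(0,\eps)$ is a scalar multiple of $Q_{n,l}\cap R$.
  So $T(\eps)\simeq R^*$ by (\ref{eq:power}) and (1), and (P) concludes.

  (3) Split $R^d\setminus\{0\}$ into $d$ clopen pieces, according to the
  index of $\lambda(x)$. Dividing the other coordinates by $\lambda(x)$
  shows that each piece is homeomorphic to $R^*\times R^{d-1}$. Then
  apply (1).
\end{proof}

\section{Cones and tubes}\label{se:local}

For $d\geq1$ consider the following statement.
\begin{itemize}
  \item[$\mathbf U_d$:] Over every $p$-optimal field, a locally compact
    set of pure dimension $d$ is homeomorphic to $R^d$ if it is
    compact, and to $R^d\setminus\{0\}$ otherwise.
\end{itemize}
We prove it by induction. {\em From here until
Proposition~\ref{pr:Ud} we fix $d\geq1$ and assume $\mathbf U_k$ for
$1\leq k<d$.} The results obtained on the way therefore hold for every
$d$.

We call $(A,B)$ a {\df $d$-pair} if $B$ is a closed subset of $A$ and
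$A\setminus B$ is dense in $A$, locally compact, and of pure dimension
$d$. Then $\dim B<d$ and $\nu(A)\subseteq B$.

For a bounded set $F$ let $\cone(F)=\{(t,tx):t\in R,\ x\in F\}$. The
complement of its vertex $0$ is homeomorphic to $R^*\times F$, and a
point tends to the vertex exactly when $t$ tends to $0$. So
homeomorphic bounded sets have homeomorphic pointed cones. Our local
models are
\[
  M^0_k=R^k\quad(k\geq1),\qquad
  M^1_k=\cone(R^{k-1}\setminus\{0\})\quad(k\geq2).
\]
Note that $M^1_k$ is not locally compact at $0$.

\begin{proposition}\label{pr:cone}
  Let $(A,\{a\})$ be a $k$-pair with $k\leq d$. Let $i=1$ if
  $a\in\nu(A)$ and $i=0$ otherwise. For some $\eps$ there is a
  homeomorphism $A\cap\beta(a,\eps)\to M^i_k$ which sends $a$ to $0$.
\end{proposition}

\begin{proof}
  Assume that $a=0$ and let $Z=A\setminus\{0\}$. The fibres $Z_t$ of
  $\lambda:Z\to K^\times$ are locally compact. By
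  Lemma~\ref{le:fibre}.2, all but finitely many are empty or of pure
  dimension $k-1$. Sort the latter by their cardinality if $k=1$, and
  according to whether they are compact if $k\geq2$. This gives
  finitely many disjoint sets $T_j$ which cover $\lambda(Z)$ up to a
  finite set, and bounded sets $F_j$ such that $Z_t\simeq F_j$ for
  $t\in T_j$. Here $F_j$ is finite if $k=1$. Otherwise it is $R^{k-1}$
  or $R^{k-1}\setminus\{0\}$, by $\mathbf U_{k-1}$.

  The same holds in every elementary extension. By
  Lemma~\ref{le:family}, after removing finitely many points from
  $T_j$, there is a homeomorphism $Z\cap\lambda^{-1}(T_j)\to T_j\times
  F_j$ over $T_j$. Keep only those $j$ for which $0\in\ov{T_j}$. There
  is at least one, since $0\in\ov Z$. For small $\eps$,
  Lemma~\ref{le:one}.2 gives
  \[
    Z\cap\beta(0,\eps)\simeq\bigsqcup_jT_j(\eps)\times F_j
    \simeq R^*\times F,\qquad F=\bigsqcup_jF_j,
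  \]
  and $z$ tends to $0$ exactly when the first coordinate of its image
  does. So $A\cap\beta(0,\eps)\simeq\cone(F)$, with $0$ sent to the
  vertex.

  If $F$ is compact then so is $\cone(F)$, and $R^*\times F\simeq
  R^k\setminus\{0\}$ by Lemma~\ref{le:one}. By (P) the pointed cone is
  then homeomorphic to $M^0_k$. Otherwise $F\simeq
  R^{k-1}\setminus\{0\}$ by Lemma~\ref{le:one}.3, and we get $M^1_k$.
  Local compactness at the vertex tells the two cases apart.
\end{proof}

\begin{proposition}\label{pr:tube}
  Let $(A,B)$ be a $d$-pair with $r=\dim B\geq0$. There are disjoint
  open subsets $U^0$, $U^1$ of $A$ such that, with $T^i=U^i\cap B$:
  \begin{enumerate}
    \item $T^0\cup T^1$ is large in $B$, and has pure dimension $r$;
    \item if $U^i\neq\emptyset$, there is a homeomorphism $U^i\to
      T^i\times M^i_{d-r}$ which sends each $b\in T^i$ to $(b,0)$;
    \item $T^0\cap\nu(A)=\emptyset$ and $T^1\subseteq\nu(A)$.
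  \end{enumerate}
\end{proposition}

\begin{proof}
  Decompose $B$ into t-cells, and let $\Gamma$ range over the non-empty
  interiors in $B$ of the cells of dimension $r$. Each $\Gamma$ is
  mapped homeomorphically onto an open subset of $K^r$ by a projection
  $p_\Gamma$. Their union $T$ is large and open in $B$, locally compact
  and of pure dimension $r$. The sets
  \[
    \big\{x\in A: p_\Gamma(x)\in p_\Gamma(\Gamma),\
    \dist(x,\Gamma)<\dist(x,B\setminus\Gamma)\big\}
  \]
  are open in $A$ and pairwise disjoint. Their union $\Omega$ satisfies
  $\Omega\cap B=T$, and the maps $(p_\Gamma|_\Gamma)^{-1}\circ p_\Gamma$
  define a continuous retraction $\rho:\Omega\to T$.

  Let $\Omega_b=\rho^{-1}(b)$. The set $\Omega_b\setminus\{b\}$ is
  locally closed in $A\setminus B$, hence locally compact. Apply
  Lemma~\ref{le:fibre} to $S=\{(\rho(z),z):z\in\Omega\setminus B\}$,
  which has pure dimension $d$ and is adherent to every $(b,b)$ with
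  $b\in T$. It shows that $(\Omega_b,\{b\})$ is a $(d-r)$-pair for
  almost all $b$. Let $T^0$ be the interior in $T$ of the set of such
  $b$ with $b\notin\nu(\Omega_b)$, and define $T^1$ likewise with
  $b\in\nu(\Omega_b)$.

  By Proposition~\ref{pr:cone}, Lemma~\ref{le:family} applies to the
  pointed sets $\Omega_b\cap\beta(b,|c|)$ and $M^i_{d-r}$, for $b\in
  T^i$. After replacing $T^i$ by a large open subset, we obtain a
  continuous function $c$ on $T^i$ and a homeomorphism as in (2) from
  the open set
  \[
    U^i=\big\{x\in\rho^{-1}(T^i):\|x-\rho(x)\|\leq|c(\rho(x))|\big\}
  \]
  onto $T^i\times M^i_{d-r}$. Since $T^i$ is locally compact, (3)
  follows from (2).
\end{proof}

\begin{corollary}\label{co:zero}
  Let $X$ be compact of pure dimension $d$, and let $B\subseteq X$ be
  closed and non-empty, of dimension $<d$.
  \begin{enumerate}
    \item $B$ is the zero set of a continuous function $\phi:X\to R$.
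    \item $B$ is contained in a closed subset of $X$ of pure dimension
      $d-1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  We use induction on $r=\dim B$. Proposition~\ref{pr:tube} gives an
  open set $U\simeq T\times R^{d-r}$ with $T=U\cap B$, such that the
  closed set $B_1=B\setminus T$ has dimension $<r$.

  (1) Let $\phi_1:X\to R$ be continuous with zero set $B_1$ (take
  $\phi_1=1$ if $B_1=\emptyset$). Lemma~\ref{le:sep} gives $W$ clopen
  in $X\setminus B_1$ with $T\subseteq W\subseteq U$. Let
  $\phi(x)=\phi_1(x)\lambda(y)$ if $x\in W$ corresponds to $(b,y)\in
  T\times R^{d-r}$, and $\phi=\phi_1$ outside $W$. This function is
  continuous outside $B_1$, and also at the points of $B_1$ because
  $|\phi|\leq|\phi_1|$.

  (2) Take the closure of the subset of $U$ which corresponds to
  $T\times R^{d-r-1}\times\{0\}$. If $B_1\neq\emptyset$, add to it the
  set given by the induction hypothesis for $B_1$.
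\end{proof}

\section{Extension of homeomorphisms}\label{se:ext}

Given $d$-pairs $(A,B)$ and $(A',B')$, call a homeomorphism $g:B\to
B'$ {\df admissible} if $g(\nu(A))=\nu(A')$.

\begin{proposition}\label{pr:germ}
  Every admissible homeomorphism $g:B\to B'$ extends to a homeomorphism
  from a clopen neighbourhood of $B$ in $A$ onto a clopen neighbourhood
  of $B'$ in $A'$.
\end{proposition}

\begin{proof}
  We may assume that $A$ and $A'$ are bounded. We argue by induction on
  $r=\dim B$, the case $B=\emptyset$ being trivial. Apply
  Proposition~\ref{pr:tube} to both pairs. As $g$ is admissible, we can
  restrict the tubes to smaller bases so that $g(T^i)=T'^i$ for
  $i=0,1$, these bases still being open with large union. We obtain a
  closed set $B_1\subseteq B$ of dimension $<r$, with image $B'_1$, and
  a homeomorphism $h:U\to U'$ between open subsets of $A$ and $A'$,
  such that $U\cap B=B\setminus B_1$, $U'\cap B'=B'\setminus B'_1$ and
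  $h=g$ on $U\cap B$. If $B_1$ is empty we conclude by shrinking $U$
  and $U'$ as in Step~2 below, so assume that it is not. The plan is to
  use $h$ on a thin part of $U$, and the induction hypothesis on what
  remains.

  \smallskip
  {\it Step 1. There is a set $E$ closed in $A$ such that}
  \begin{equation}\label{eq:E}
    E\cap B=B_1,\qquad B_1\subseteq\ov{E\setminus B},\qquad
    \nu(A)\cap B_1\subseteq\nu(E).
  \end{equation}
  Let $C=\ov{\nu(A)\cap B_1}$, a compact subset of $\ov{\partial A}$.
  Lemma~\ref{le:thin} gives $F\subseteq\partial A$ with $C\subseteq\ov
  F\subseteq\partial A\cup C$. The compact set $C_1=\ov F\cup\ov{B_1}$
  is contained in the closure of $Z=A\setminus B$, and $C_1\cap A=B_1$.
  The same lemma gives $E_0\subseteq Z$ with
  $C_1\subseteq\ov{E_0}\subseteq Z\cup C_1$. Let $E=\ov{E_0}\cap A$.
  The first two conditions are clear. The third holds because
  $F\subseteq\partial E$ and $C\subseteq\ov F$. Choose $E'\subseteq A'$
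  in the same way.

  \smallskip
  {\it Step 2. Shrinking the tube.} Let $G$ be the graph of $g$, and
  let $V$ be the set of $x\in U\setminus E$ such that $h(x)\notin E'$
  and
  \begin{equation}\label{eq:pinch}
    \dist\big((x,h(x)),G\big)<
    \min\big(\dist(x,B_1),\dist(h(x),B'_1)\big).
  \end{equation}
  It is open in $A$ and contains $B\setminus B_1$. By
  Lemma~\ref{le:sep} there are $W_0$ clopen in $A\setminus B_1$ and
  $W'_0$ clopen in $A'\setminus B'_1$ with
  \[
    B\setminus B_1\subseteq W_0\subseteq V,\qquad
    B'\setminus B'_1\subseteq W'_0\subseteq h(V).
  \]
  Then $W=W_0\cap h^{-1}(W'_0)$ is clopen in $W_0$, hence in
  $A\setminus B_1$. Symmetrically $W'=h(W)$ is clopen in $A'\setminus
  B'_1$.

  We claim that $h|_W$ and $g|_{B_1}$ glue to a homeomorphism $W\cup
  B_1\to W'\cup B'_1$. Let $x\in W$ tend to $b\in B_1$. By
  (\ref{eq:pinch}) there is $y\in B$ with
  $\|(x,h(x))-(y,g(y))\|<\|x-b\|$. Then $y$ tends to $b$, so $g(y)$ and
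  $h(x)$ tend to $g(b)$. This proves continuity, and the inverse is
  treated symmetrically.

  \smallskip
  {\it Step 3. The remainder.} The set $A_1=A\setminus W$ is closed in
  $A$ and contains $E$. The set $A_1\setminus B_1$ is an open subset of
  $Z$ which contains $E\setminus B$. By (\ref{eq:E}), $(A_1,B_1)$ is
  therefore a $d$-pair, and
  \[
    \nu(A)\cap B_1\subseteq\nu(E)\subseteq\nu(A_1)\subseteq
    \nu(A)\cap A_1=\nu(A)\cap B_1 .
  \]
  The same holds for $A'_1=A'\setminus W'$, so $g|_{B_1}$ is admissible
  for these new pairs. By induction it extends to a homeomorphism
  $N_1\to N'_1$ between clopen subsets of $A_1$ and $A'_1$.

  The complement of $N=W\cup N_1$ in $A$ is $A_1\setminus N_1$. It is
  closed in $A_1$ and open in $A_1\setminus B_1$, hence clopen in $A$.
  Moreover $N$ is the union of the closed sets $W\cup B_1$ and $N_1$,
  whose intersection is $B_1$. The same is true of $N'=W'\cup N'_1$. So
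  the two homeomorphisms glue to the required one from $N$ onto $N'$.
\end{proof}

\begin{proposition}\label{pr:Ud}
  The statement $\mathbf U_d$ holds.
\end{proposition}

\begin{proof}
  {\it Step 1. Let $X$ be compact of pure dimension $d$, and let
  $B\subseteq X$ be closed of pure dimension $d-1$. Then $X\setminus
  B\simeq X\setminus\{x\}$ for some $x\in X$.}

  Apply Proposition~\ref{pr:germ} to the compact $d$-pairs $(X,B)$ and
  $(B\times R,B\times\{0\})$. By compactness, every clopen
  neighbourhood of $B\times\{0\}$ contains $B\times cR$ for some
  $c\neq0$. So for some clopen subset $Y$ of $X$,
  \[
    X\simeq(B\times R)\sqcup Y,\qquad
    X\setminus B\simeq(B\times R^*)\sqcup Y .
  \]
  Now $B$ is finite if $d=1$, and $B\simeq R^{d-1}$ otherwise. In both
  cases Lemma~\ref{le:one} gives $B\times R\simeq R^d$ and $B\times
  R^*\simeq R^d\setminus\{0\}$. The claim follows.

  \smallskip
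  {\it Step 2. Any two compact sets $X$, $X'$ of pure dimension $d$ are
  homeomorphic.}

  Let $h:X\to X'$ be a bijection (Fact~\ref{fa:bij}), and let $U$, $U'$
  be large open sets on which $h$ and $h^{-1}$ are respectively
  continuous. We may assume that $U\neq X$. Then $h$ is a homeomorphism
  between the large open sets $U\cap h^{-1}(U')$ and $h(U)\cap U'$. Let
  $B$, $B'$ be their complements. Corollary~\ref{co:zero}.2 gives closed
  sets $P\supseteq B$ and $P'\supseteq B'$ of pure dimension $d-1$. The
  sets
  \[
    Q=P\cup h^{-1}(P'\setminus B'),\qquad Q'=P'\cup h(P\setminus B)
  \]
  are again closed of pure dimension $d-1$, and $h$ maps $X\setminus Q$
  homeomorphically onto $X'\setminus Q'$. By Step~1 we have
  $X\setminus\{x\}\simeq X'\setminus\{x'\}$ for some $x$, $x'$. Hence
  $X\simeq X'$ by (P).

  \smallskip
  {\it Step 3.} Let $Z$ be locally compact of pure dimension $d$, but
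  not compact. We may assume that it is bounded. Then $\partial Z$ is
  closed and non-empty, hence it is the zero set of a continuous
  $\phi:\ov Z\to R$ by Corollary~\ref{co:zero}.1. The image $Y$ of
  $\ov Z$ under $x\mapsto(\phi(x),\phi(x)x)$ is compact. This map
  induces a homeomorphism $Z\to Y\setminus\{0\}$, and $(Y,\{0\})$ is a
  $d$-pair. By Proposition~\ref{pr:cone},
  $Z\simeq(R^d\setminus\{0\})\sqcup Y_1$, where $Y_1$ is empty or
  compact of pure dimension $d$. Step~2 and Lemma~\ref{le:one}.3 give
  $Z\simeq R^d\setminus\{0\}$.
\end{proof}

This completes the induction on $d$. In particular $K^d\simeq
R^d\setminus\{0\}$.

\begin{theorem}[Extension]\label{th:ext}
  Let $(A,B)$ and $(A',B')$ be $d$-pairs. A homeomorphism $g:B\to B'$
  extends to a homeomorphism $A\to A'$ if and only if it is admissible
  and $A$, $A'$ are both compact or both non-compact.
\end{theorem}

\begin{proof}
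  The conditions are clearly necessary. Assume that they hold, and that
  $A$, $A'$ are bounded. There is a non-empty set $E\subseteq
  A\setminus B$ which is closed in $A$, and is not compact unless $A$
  is. Indeed, if $A$ is compact we take a point. Otherwise we pick
  $u\in\partial A$, apply Lemma~\ref{le:thin} to $\{u\}$ and
  $A\setminus B$, and take the closure in $A$ of the resulting set.
  Choose $E'$ likewise.

  Let $h:N\to N'$ be given by Proposition~\ref{pr:germ}. By
  Lemma~\ref{le:sep} we can shrink $N$ so that it misses $E\cup
  h^{-1}(E')$. Then $A\setminus N$ and $A'\setminus h(N)$ are clopen,
  locally compact and of pure dimension $d$. They are both compact or
  both non-compact. So they are homeomorphic by $\mathbf U_d$, and $h$
  extends to $A$.
\end{proof}

\section{Local finiteness and linear representation}
\label{se:diagrams}

From now on, substructures and embeddings refer to $\ltop$. For any
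set $Y$ of dimension $\leq d$ let $Y_0=Y$ and $Y_{j+1}=\partial Y_j$.
Then $Y_{d+1}=\emptyset$ and $Y_j=\ov{Y_j}\setminus Y_{j+1}$, so
\begin{equation}\label{eq:bool}
  Y=\ov{Y_0}\setminus\big(\ov{Y_1}\setminus(\cdots\setminus\ov{Y_d})\big).
\end{equation}

\begin{proposition}\label{pr:fin}
  If $\dim X\leq d$, the substructure of $L(X)$ generated by
  $A_1,\dots,A_n$ is finite, with at most $\mu(n+d,d)$ join-irreducible
  elements.
\end{proposition}

\begin{proof}
  Let $L_1$ be the $\lasc$-substructure of $L(\ov X)$ generated by the
  $\ov{A_i}$ and by the sets $\ov{X_1},\dots,\ov{X_d}$ of
  (\ref{eq:bool}). By Fact~\ref{fa:Da}.1, the boolean algebra of sets
  $\mathcal B$ generated by $L_1$ has at most $\mu(n+d,d)$ atoms. It
  contains $X$ and the $A_i$. The closure of any of its members belongs
  to $L_1$, because $L_1$ is stable under ``$-$''. We have
  \[
    A-B=X\cap\ov{A\setminus B},\qquad
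    \nu(A)=A\cap\ov{\ov A\setminus A},\qquad
    \pc^k(A)=X\cap\pc^k(\ov A),
  \]
  the last because $A$ and $\ov A$ have the same dimension in every
  ball. So $\mathcal B\cap L(X)$ is a substructure of $L(X)$. Finally,
  a sublattice of $\mathcal B$ has no more join-irreducible elements
  than $\mathcal B$ has atoms.
\end{proof}

A {\df diagram} $\cD$ is a finite poset $I$ with the following data.
\begin{enumerate}
  \item A strictly increasing map $D:I\to\NN$, and an integer
    {\df weight} $w(i)\geq1$ for each $i$ such that $D(i)=0$.
  \item A decreasing subset $I_c$ of $I$ which contains $D^{-1}(0)$.
  \item For each $i$, a decreasing subset $N(i)$ of $\{j<i:D(j)\leq
    D(i)-2\}$. We require that $N(i)=\emptyset$ for $i\in I_c$, and
    that $N(k)\subseteq N(i)$ for $k\leq i$.
\end{enumerate}
Let $L(\cD)$ be the lattice of decreasing subsets of $I$, with the
following $\ltop$-structure. The element $a-b$ is generated by
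$a\setminus b$, and $\pc^k(a)$ is generated by the maximal elements
$i$ of $a$ with $D(i)=k$. We let $\nu(a)=\bigcup_{i\in a}N(i)$. The
relation $\Cp(a)$ means $a\subseteq I_c$, and $\AT_k(a)$ means that
$D$ vanishes on $a$ and the weights of $a$ add up to $k$.

Let $L_0$ be a finite substructure of $L(X)$, and let $(A_i)_{i\in I}$
be its join-irreducible elements, ordered by inclusion. Put
$B_i=\bigcup_{j<i}A_j$. Being irreducible, $A_i$ equals one of its
pure components, so it has some pure dimension $D(i)$. Similarly
$A_i=(A_i-B_i)\cup B_i$ forces $A_i-B_i=A_i$, so $\dim B_i<D(i)$. Also
$\nu(A_i)\subseteq B_i$, since $\nu(A_i)$ is a proper subset of $A_i$
which belongs to $L_0$. Therefore
\begin{equation}\label{eq:pair}
  \text{$(A_i,B_i)$ is a $D(i)$-pair if $D(i)\geq1$, and
  $B_i=\emptyset$ if $D(i)=0$.}
\end{equation}
Let $w(i)$ be the cardinality of $A_i$ when it is finite,
$I_c=\{i:A_i\text{ is compact}\}$ and
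$N(i)=\{j:A_j\subseteq\nu(A_i)\}$. This is the {\df diagram} $\cD$ of
$L_0$. If $i\notin b$, then $\bigcup_{j\in b}A_j$ meets $A_i$ inside
the nowhere dense set $B_i$. It follows at once that
$a\mapsto\bigcup_{i\in a}A_i$ is an isomorphism from $L(\cD)$ onto
$L_0$.

Conversely every diagram occurs. Call {\df box} a product of factors,
each of which is $R$ or a single integer. The construction of the sets
$P_u$ below is adapted from \cite[\S5]{Da1}.

\begin{proposition}\label{pr:real}
  For every diagram $\cD$ there is a boolean combination of boxes $X$,
  and an embedding of $L(\cD)$ into $L(X)$ whose values are boolean
  combinations of boxes.
\end{proposition}

\begin{proof}
  Enlarge $I$ to a poset $J$ as follows. For each $i\notin I_c$ add an
  element $\omega_i<i$, with $D(\omega_i)=0$ and weight $1$. For each
  $i$ and each $j\in N(i)$ add an element $e_{ij}$ with $j<e_{ij}<i$
  and $D(e_{ij})=D(j)+1$. The order generated by these relations
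  induces the given one on $I$, and $D$ is strictly increasing on $J$.

  For $u\in J$ we build a non-empty finite union $P_u$ of boxes of
  dimension $D(u)$, with $w(u)$ points if $D(u)=0$, such that
  \[
    P_u\cap P_{u'}=\bigcup_{s\leq u,\ s\leq u'}P_s .
  \]
  We follow a linear extension of the order, and identify $K^m$ with
  $K^m\times\{0\}$. Suppose that the sets preceding $P_u$ lie in $K^m$,
  and let $C=\bigcup_{s<u}P_s$. If $C=\emptyset$, let $P_u$ be
  $\{0\}^m\times\{1,\dots,w(u)\}$ if $D(u)=0$, and
  $\{0\}^m\times\{1\}\times R^{D(u)}$ otherwise. If $C\neq\emptyset$,
  let $P_u$ be the union of the boxes $\gamma\times
  R^{D(u)-\dim\gamma}\times\{0\}^{\dim\gamma}$, where $\gamma$ ranges
  over the boxes of $C$. In each case $P_u\cap K^m=C$, which gives the
  required intersections.

  The sets $Z_u=P_u\setminus\bigcup_{s<u}P_s$ are pairwise disjoint,
  and $Z_u$ is dense in $P_u$. Let $X=\bigcup_{i\in I}Z_i$ and
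  $A_i=P_i\cap X$. Then $A_i$ has pure dimension $D(i)$, its closure is
  $P_i$, and $\partial A_i$ is the union of the $Z_{\omega_k}$ and the
  $Z_{e_{kj}}$ with $k\leq i$. So $A_i$ is compact if and only if $i\in
  I_c$, and
  \[
    \nu(A_i)=X\cap\ov{\partial A_i}
    =\bigcup_{k\leq i}\ \bigcup_{j\in N(k)}A_j=\bigcup_{j\in N(i)}A_j .
  \]
  As above, $a\mapsto\bigcup_{i\in a}A_i$ is then an embedding.
\end{proof}

\section{Homogeneity and quantifier elimination}\label{se:homog}

\begin{theorem}\label{th:homog}
  Let $\varphi$ be an isomorphism from a finite substructure $L_0$ of
  $L(X)$ onto a substructure of $L(Y)$. There is a homeomorphism
  $h:X\to Y$ such that $h(A)=\varphi(A)$ for every $A\in L_0$.
\end{theorem}

\begin{proof}
  Number the join-irreducible elements $A_1,\dots,A_n$ of $L_0$ so that
  $A_j\subseteq A_i$ implies $j\leq i$, and let $X_i=A_1\cup\dots\cup
  A_i$. Every element of $L_0$ contained in $X_i$ is a union of some of
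  $A_1,\dots,A_i$. In particular $X_{i-1}\cap A_i$ is the set $B_i$ of
  (\ref{eq:pair}).

  Assume that $h:X_{i-1}\to\varphi(X_{i-1})$ is a homeomorphism which
  maps $A_j$ onto $\varphi(A_j)$ for all $j<i$. Then it maps $B_i$ onto
  $\varphi(B_i)$, and $\nu(A_i)$ onto
  $\varphi(\nu(A_i))=\nu(\varphi(A_i))$. The sets $A_i$ and
  $\varphi(A_i)$ have the same dimension, and are both compact or both
  non-compact. If they are infinite, (\ref{eq:pair}) and
  Theorem~\ref{th:ext} show that $h|_{B_i}$ extends to a homeomorphism
  $A_i\to\varphi(A_i)$. If they are finite the same is true, because
  $B_i=\emptyset$ and they have the same cardinality. Gluing along
  closed sets extends $h$ to $X_i$. At the last step we reach $X_n=X$
  and $\varphi(X_n)=Y$.
\end{proof}

\begin{corollary}\label{co:embed}
  Let $L_0$ be a finite substructure of $L(Y)$, and let $\iota:L_0\to
  L(\cD)$ be an embedding. There is an embedding $\psi:L(\cD)\to L(Y)$
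  such that $\psi\circ\iota$ is the identity of $L_0$.
\end{corollary}

\begin{proof}
  Embed $L(\cD)$ into some $L(X)$ by Proposition~\ref{pr:real}. Then
  compose with the isomorphism $L(X)\to L(Y)$ which
  Theorem~\ref{th:homog} provides for the two copies of $L_0$.
\end{proof}

\begin{corollary}\label{co:box}
  Given subsets $Y^1,\dots,Y^k$ of $Y$, there is a homeomorphism which
  maps $Y$ and each $Y^j$ onto boolean combinations of boxes.
\end{corollary}

\begin{proof}
  By (\ref{eq:bool}) and Proposition~\ref{pr:fin}, the $Y^j$ are boolean
  combinations of elements of a finite substructure of $L(Y)$. Apply
  Proposition~\ref{pr:real} to its diagram, then
  Theorem~\ref{th:homog}.
\end{proof}

\begin{theorem}\label{th:QE}
  Given $d$ and an $\ltop$-formula, one can compute a quantifier-free
  formula which is equivalent to it in $L(X)$, for every set $X$ of
  dimension $\leq d$ over every $p$-optimal field. The complete theory
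  of each $L(X)$ is decidable.
\end{theorem}

\begin{proof}
  For $s\geq1$, the {\df $s$-type} of an $n$-tuple $\bar A$ of $L(X)$
  is the diagram of the substructure $\langle\bar A\rangle$ which it
  generates, with $\bar A$ marked, and with each weight $w$ replaced by
  $\min(w,s)$. By Propositions~\ref{pr:fin} and~\ref{pr:real}, the
  $s$-types of $n$-tuples form a finite list which can be computed.
  Each of them is expressed by a quantifier-free formula: name the
  elements by terms, and write down the tables of the operations, of
  equality, of $\Cp$, and of $\AT_k$ for $k<s$.

  Let $\mu=\mu(n+1+d,d)$. We claim that the $\mu s$-type of $\bar A$
  determines, effectively, the set of $s$-types of the tuples $(\bar
  A,B)$ with $B\in L(X)$. By Corollary~\ref{co:embed}, these are exactly
  the $s$-types of the tuples $(\bar a,b)$ which generate some
  $L(\cD)$, where $\cD$ has at most $\mu$ elements and $\bar
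  A\mapsto\bar a$ defines an embedding of $\langle\bar A\rangle$.

  Fix $\cD$ and $(\bar a,b)$ except for the weights. This leaves
  finitely many possibilities, and only the predicates $\AT_k$ depend
  on the weights. Each irreducible element of $\langle\bar A\rangle$ of
  dimension $0$ and weight $w$ corresponds to a set of at most $\mu$
  elements of $\cD$, and these sets are pairwise disjoint. The only
  constraint is that the weights $w_j$ in such a set add up to $w$.
  With prescribed values $u_j=\min(w_j,s)$, it can be met if and only
  if either $\sum u_j=w$, or $\sum u_j<w$ and some $u_j$ equals $s$.
  For $w\geq\mu s$ this just says that some $u_j$ equals $s$. So the
  condition depends only on $\min(w,\mu s)$, and the claim is proved.

  By induction on formulas, we can now compute for each formula an
  integer $s$ and a list of $s$-types such that the formula holds
  exactly of the tuples whose $s$-type is in the list. This eliminates
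  quantifiers. The truth of a sentence is then read off from the
  diagram of the prime substructure, which is a finite object.
\end{proof}

\begin{theorem}\label{th:super}
  Over a $p$-optimal field, every $L(X)$ is a super ASC-lattice. Hence
  it eliminates quantifiers in $\lasc$.
\end{theorem}

\begin{proof}
  An instance of Catenarity or Splitting involves finitely many given
  elements of $L(X)$. By Corollary~\ref{co:box} we may assume that they
  are semi-algebraic, and that $X$ is too. Fact~\ref{fa:Da}.3 then
  provides the required sets, and Fact~\ref{fa:Da}.2 gives the last
  assertion.
\end{proof}

\section{Applications to semi-algebraic and subanalytic sets}
\label{se:appli}

\begin{corollary}\label{co:class}
  For sets $X$, $Y$ over a $p$-optimal field, the following are
  equivalent.
  \begin{enumerate}
    \item $X$ and $Y$ are definably homeomorphic.
    \item $L(X)$ and $L(Y)$ are elementarily equivalent in $\ltop$.
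    \item Their prime substructures have isomorphic diagrams.
  \end{enumerate}
  The diagrams which occur in (3) are exactly those $\cD$ for which
  $L(\cD)$ has no proper substructure. If $X$ and $Y$ are compact,
  these conditions hold if and only if the pure lattices $L(X)$ and
  $L(Y)$ are elementarily equivalent.
\end{corollary}

\begin{proof}
  Clearly $(1)\Rightarrow(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$
  follows from Proposition~\ref{pr:fin} and Theorem~\ref{th:homog}. The
  next assertion is given by Proposition~\ref{pr:real}. For compact
  sets $\Cp$ and $\nu$ are trivial, and the $\lasc$-structure is
  definable from the order \cite{Da1}.
\end{proof}

The list of homeomorphism types is thus the same over every
$p$-optimal field, whatever $p$ is. Since the theory of $\QQ_p$ is
decidable, the diagram of the prime substructure of a semi-algebraic
set over $\QQ_p$ given by a parameter-free formula can be computed. So
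it is decidable whether two such sets are semi-algebraically
homeomorphic.

By Corollary~\ref{co:box} and the triangulation theorem of \cite{Da2},
every set definable over a $p$-optimal field, for instance every
subanalytic set, is definably homeomorphic to the union of a $p$-adic
simplicial complex. This answers Problem~1 of \cite{Da2} for sets. We
do not obtain the other part of that theorem, which makes the
valuations of given functions linear on each simplex.

\begin{theorem}[Triviality]
  Over a $p$-optimal field, let $f:X\to T$ be continuous and let
  $Y^1,\dots,Y^k\subseteq X$. There is a finite partition of $T$ such
  that, for each piece $T'$, there are a set $F$, subsets $F^j\subseteq
  F$, and a homeomorphism $f^{-1}(T')\to T'\times F$ over $T'$ which
  maps $Y^j\cap f^{-1}(T')$ onto $T'\times F^j$ for every $j$. In
  particular the members of a definable family have finitely many
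  definable homeomorphism types.
\end{theorem}

\begin{proof}
  Identify $X$ with $\{(f(x),x):x\in X\}$. By (\ref{eq:bool}), each
  fibre $Y^j_t$ is a fixed boolean combination of the entries of a
  uniformly definable tuple $\bar A_t$ of $L(X_t)$. Every term in $\bar
  A_t$ is a uniformly definable set. So by Proposition~\ref{pr:fin} the
  marked diagram of $\langle\bar A_t\rangle$, weights aside, takes
  finitely many values, each on a definable set. The weights are
  bounded by Fact~\ref{fa:dim}.2.

  After partitioning $T$, we may therefore assume that the marked
  diagram is constant. This is a first-order property, so it persists
  in elementary extensions. Fix $t_0\in T$ and let $F=X_{t_0}$,
  $F^j=Y^j_{t_0}$. Theorem~\ref{th:homog} and Lemma~\ref{le:family}
  give the required homeomorphism over a large subset of $T$. We
  conclude by induction on $\dim T$.
\end{proof}

\section{Appendix: catenarity and Skolem functions}

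We prove Theorem~\ref{thD}, so $K$ is now any $P$-minimal field.
Consider the following special case of Catenarity.
\begin{itemize}
  \item[$(*_m)$] If $C\subseteq A$ are closed subsets of $K^m$ of pure
    dimensions $r$ and $r+2$, there is a closed set $B$ of pure
    dimension $r+1$ with $C\subseteq B\subseteq A$.
\end{itemize}

\begin{proposition}\label{pr:skolem}
  If $(*_{n+2})$ holds, then every $S\subseteq K^n\times K$ has a
  section over its projection $T\subseteq K^n$.
\end{proposition}

\begin{proof}
  By induction on $r=\dim T$, it suffices to find a section over a
  large subset of $T$. Finite fibres are dealt with by
  Fact~\ref{fa:dim}.2, so we may assume that every $S_t$ is infinite,
  and hence contains a ball. Let $\eps\leq1$ be maximal such that
  $S_t\cap\beta(0,\eps^{-1})$ contains a ball of radius $\eps$, and
  replace $S_t$ by the union of all such balls. Now each $S_t$ is open
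  and compact.

  The idea is to view the points of $S_t$ as slopes of lines, and to
  select the slope of a tangent to a curve. Let
  \[
    \Sigma=\{(t,x,xs):(t,s)\in S,\ x\in K\},\qquad
    A=\pc^{r+2}(\ov\Sigma).
  \]
  Each $\Sigma_t$ is closed and of pure dimension $2$, and it meets the
  line $x=0$ only at the origin. The set $\Sigma\setminus A$ has
  dimension $\leq r+1$. So for almost all $t$ the open subset
  $\Sigma_t\setminus A_t$ of $\Sigma_t$ has dimension $\leq1$, and is
  therefore empty. With Lemma~\ref{le:fibre}.1 we get $A_t=\Sigma_t$ for
  almost all $t\in T$.

  The closed set $T'=\{t:(t,0,0)\in A\}\subseteq\ov T$ thus contains
  almost all of $T$, and so does $\pc^r(T')$. Apply $(*_{n+2})$ to
  $C=\pc^r(T')\times\{(0,0)\}$ and $A$, and let $B$ be the resulting
  set. By Lemma~\ref{le:fibre}.2 applied over $\ov T$, for almost all
  $t\in T$ the fibre $B_t$ is a subset of $\Sigma_t$ of pure dimension
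  $1$ which contains the origin. For such a $t$ let
  \[
    \Gamma_t=\{(x,s)\in R^*\times S_t:(x,xs)\in B_t\},\qquad
    F_t=\{s:(0,s)\in\ov{\Gamma_t}\}.
  \]
  The origin is not isolated in $B_t$, so $0$ is adherent to the first
  projection of $\Gamma_t$. As $\ov{\Gamma_t}$ is compact, $F_t$ is
  non-empty. It is finite because $\dim\partial\Gamma_t\leq0$, and it
  is contained in $S_t$ because $S_t$ is closed.
  Fact~\ref{fa:dim}.2 now gives a section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
  Corollary~\ref{co:box} and Theorem~\ref{th:super} show that (1)
  implies (2) and (3). By Fact~\ref{fa:Da}, (3) implies (4) and (5),
  since the prime substructure of $L(K^m)$ is $\{\emptyset,K^m\}$. By
  Proposition~\ref{pr:skolem}, applied to one coordinate at a time, (1)
  holds as soon as $(*_m)$ holds for all $m$. So it remains to derive
  $(*_m)$ from each of (2), (4) and (5). For (5) this follows from
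  Fact~\ref{fa:Da}.3, because $(*_m)$ is a first-order property of the
  lattice. In the other two cases let $C\subseteq A$ be as in $(*_m)$.

  Assume (2), and let $X=(A\times\{0\})\cup(C\times R)$. Its pure
  components are $A\times\{0\}$ and $C\times R$, and their intersection
  is $C\times\{0\}$. So a homeomorphism from $X$ onto a semi-algebraic
  set maps $A\times\{0\}$ and $C\times\{0\}$ onto semi-algebraic sets.
  Apply Fact~\ref{fa:Da}.3 to these, and pull back the resulting set.

  Assume (4). The substructure generated by $A$ and $C$ is finite by
  Proposition~\ref{pr:fin}. Apply Corollary~\ref{co:embed} in the pure
  field $K$, which is $p$-optimal, with $Y=K^m$ and
  $L_0=\{\emptyset,K^m\}$. It gives semi-algebraic sets $C'\subseteq
  A'$ such that $(A',C')$ and $(A,C)$ have the same quantifier-free
  type in $L(K^m)$. The conclusion of $(*_m)$ holds for $(A',C')$ by
  Fact~\ref{fa:Da}.3. By quantifier elimination it holds for $(A,C)$.
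\end{proof}

\begin{example}
  Cubides Kovacsics and Nguyen \cite{CN} construct a $P$-minimal field
  $K$ in which a definable subset of $K^2$ has no definable section.
  Then $(*_3)$ fails by Proposition~\ref{pr:skolem}. By the above
  proof, $L(K^3)$ does not eliminate quantifiers in $\lasc$, and it is
  not elementarily equivalent to the lattice of closed semi-algebraic
  subsets of $\QQ_p^3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Br} L.~E.~J. Brouwer, On the structure of perfect sets of
  points, {\it Proc. Akad. Amsterdam} 12 (1910).

\bibitem{Cl} R.~Cluckers, Classification of semi-algebraic $p$-adic
  sets up to semi-algebraic bijection, {\it J. Reine Angew. Math.} 540
  (2001).

\bibitem{CH} R.~Cluckers and D.~Haskell, Grothendieck rings of
  $\ZZ$-valued fields, {\it Bull. Symbolic Logic} 7 (2001).

\bibitem{CDL} P.~Cubides Kovacsics, L.~Darni\`ere and E.~Leenknegt,
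  Topological cell decomposition and dimension theory in $P$-minimal
  fields, {\it J. Symbolic Logic} 82 (2017). arXiv:1508.07536.

\bibitem{CD} P.~Cubides Kovacsics and F.~Delon, Definable completeness
  of $P$-minimal fields and applications. arXiv:2007.07521.

\bibitem{CN} P.~Cubides Kovacsics and K.~H. Nguyen, A $P$-minimal
  structure without definable Skolem functions, {\it J. Symbolic Logic}
  82 (2017). arXiv:1605.00945.

\bibitem{Da1} L.~Darni\`ere, Model completion of scaled lattices and
  co-Heyting algebras of $p$-adic semi-algebraic sets.
  arXiv:1804.01421.

\bibitem{Da2} L.~Darni\`ere, Semi-algebraic triangulation over
  $p$-adically closed fields, {\it Proc. London Math. Soc.} 118 (2019),
  1501--1546. arXiv:1702.05030.

\bibitem{DH} L.~Darni\`ere and I.~Halupczok, Cell decomposition and
  classification of definable sets in $p$-optimal fields, {\it J.
  Symbolic Logic} 82 (2017). arXiv:1412.2571.

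\bibitem{DD} J.~Denef and L.~van den Dries, $p$-adic and real
  subanalytic sets, {\it Ann. of Math.} 128 (1988).

\bibitem{vdD} L.~van den Dries, {\it Tame topology and o-minimal
  structures}, Cambridge University Press, 1998.

\bibitem{DHM} L.~van den Dries, D.~Haskell and D.~Macpherson,
  One-dimensional $p$-adic subanalytic sets, {\it J. London Math. Soc.}
  59 (1999).

\bibitem{Ha} R.~Hardt, Semi-algebraic local-triviality in
  semi-algebraic mappings, {\it Amer. J. Math.} 102 (1980).

\bibitem{HM} D.~Haskell and D.~Macpherson, A version of o-minimality
  for the $p$-adics, {\it J. Symbolic Logic} 62 (1997).

\bibitem{KR} B.~Knaster and M.~Reichbach, Notion d'homog\'en\'eit\'e et
  prolongements des hom\'eomorphies, {\it Fund. Math.} 40 (1953).

\end{thebibliography}

\end{document}
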